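\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
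\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Regular bi-interpretability: a short proof]{A short proof of regular bi-interpretability of Chevalley groups, with a correction for $A_3$ and $D_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chevalley groups, commutative rings, bi-interpretability, finite axiomatizability, Heisenberg subgroup}
\subjclass[2020]{20G35, 20A15, 03C60}

\begin{document}

\begin{abstract}
A theorem of Bunina and Gvozdevsky says that central quotients of Chevalley groups of rank $>1$ over commutative rings (with $1/2$ for $A_2,B_\ell,C_\ell,F_4$ and with $1/6$ for $G_2$) are regularly bi-interpretable with these rings and form a finitely axiomatizable class. We give a short proof based on the Heisenberg subgroup of the highest root. It uses neither the double centralizer theorem nor the classification of isomorphisms of Chevalley groups over rings, and it also covers boundedly generated Chevalley groups. For $A_3$ and $D_4$ the original statement is false, because the groups over $\Z/4$ and $\F_2[\eps]/(\eps^2)$ are isomorphic. For these two systems we prove finite axiomatizability with no restriction, and the remaining assertions under a mild condition that holds for all reduced rings. For every other system we prove the theorem as stated.
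\end{abstract}

\maketitle

\section{Introduction. Historical overview}

\subsection{Interpreting a ring in a linear group}

Maltsev recovered a ring from the commutator map of its Heisenberg group~\cite{Mal60}, and a field from its general and special linear groups~\cite{Mal61}. For Chevalley groups, bi-interpretability with the ground ring was studied by Segal and Tent~\cite{ST} over domains and by Bunina~\cite{B22} over local rings. Over an arbitrary commutative ring, root subgroups are definable by the double centralizer theorem of Bunina, Myasnikov and Plotkin~\cite{BMP}. That theorem is proved by calculations over fields and then over local rings, followed by localization. Voronetsky~\cite{Vor} extended it to isotropic groups.

\subsection{Isomorphisms of Chevalley groups}

An interpretation is \emph{regular} if every tuple of parameters from some $\emptyset$-definable set gives the same structure up to isomorphism. To obtain regularity one has to know that the abstract group determines the ring. Over fields this is classical~\cite{St,BT}. Over rings it has been deduced from the description of all isomorphisms, obtained by Bunina in a series of papers; see~\cite{B12,B23}. Gvozdevsky~\cite{Gv} gave a scheme-theoretic proof for isotropic groups over rings with $1/2$, and Bunina and Makadiya~\cite{BM} treated twisted groups, also with $1/2$. These proofs bring the images of root elements for all roots to standard form.

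\subsection{The theorem of Bunina and Gvozdevsky}

Regular bi-interpretability and finite axiomatizability over general rings are the main results of~\cite{BG}. The proof there rests on the double centralizer theorem, on a length bound of Stepanov~\cite{Step}, and on the description of isomorphisms over rings.

We use none of these three results. Everything is read off from the Heisenberg subgroup $H$ attached to the highest root. One short lemma defines $H$ and its center for all root systems at once, and the commutator map of $H$ gives the ring. For the same reason we never classify isomorphisms: it is enough to show that an isomorphism locally preserves $H$ up to conjugacy. By Nakayama's lemma this comes down to a few linear equations. These equations degenerate for $A_3$ and $D_4$ over $\F_2$, and there the theorem of~\cite{BG} turns out to need a correction.

Several ideas are borrowed. From~\cite{BG} we take the formula that asserts its own correctness, the treatment of bounded generation, and the argument that isomorphisms preserve elementary subgroups. Defining root subgroups as centralizers follows~\cite{ST,BMP,Vor}, multiplication is defined as in~\cite{Mal60}, and the generic element is used as in~\cite{Step}. The plan of passing to residue fields and lifting to localizations is that of Petechuk~\cite{Pet} and Bunina~\cite{B12}. The closest predecessor of Section~\ref{SecIso} is~\cite{Gv}, where the lifting is also infinitesimal and is followed by descent.

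\section{Main results}

Throughout, rings are commutative with $1$, $\Phi$ is an irreducible root system of rank $>1$, and $\cP$ is a weight lattice for $\Phi$. We write $PG_\cP(\Phi,R)$ for the quotient of the Chevalley group $G_\cP(\Phi,R)$ by its center. Root elements of both groups are denoted by $x_\alpha(r)$.

\begin{defn}
As in~\cite{BG}, a ring is \emph{good} if it contains $1/2$ when $\Phi=A_2,B_\ell,C_\ell,F_4$, and contains $1/6$ when $\Phi=G_2$. For $\Phi\ne A_3,D_4$ we call every good ring \emph{admissible}. For $\Phi=A_3,D_4$ a ring is \emph{admissible} if none of its localizations at maximal ideals has a two-element ideal with zero square.
\end{defn}

Thus for $A_3$ and $D_4$ all reduced rings are admissible, and so are all rings without residue field $\F_2$.

\begin{thm}\label{Main}
There is a first order formula $\ph(g_\alpha\mid\alpha\in\Phi)$ in the language of groups with the following properties.
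\begin{enumerate}
\item For every good ring $R$ the tuple $(x_\alpha(1))$ satisfies $\ph$ in $PG_\cP(\Phi,R)$. If $R$ is admissible, then a tuple in $PG_\cP(\Phi,R)$ satisfies $\ph$ if and only if some automorphism takes it to $(x_\alpha(1))$.
\item An admissible ring $R$ is regularly bi-interpretable with $PG_\cP(\Phi,R)$. The group is interpreted in the ring without parameters, and the ring is interpreted in the group with parameters defined by $\ph$.
\item If a tuple $(g_\alpha)$ satisfies $\ph$ in a group $\cG$, then there are a good ring $R$ and an isomorphism $\cG\to PG_\cP(\Phi,R)$ taking each $g_\alpha$ to $x_\alpha(1)$.
\item If $R$ is admissible and $\cG\equiv G_\cP(\Phi,R)$, then the centers of these groups are elementarily equivalent, and $\cG/Z(\cG)\cong PG_\cP(\Phi,S)$ for some ring $S\equiv R$.
\end{enumerate}
In particular, the sentence $\exists\bar g\,\ph(\bar g)$ axiomatizes the class of groups $PG_\cP(\Phi,R)$ over all good rings.
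\end{thm}

Regular bi-interpretability is meant in the strong sense of \cite[Definition~1.4]{BG}. That is, each structure is identified with its twice interpreted copy by one formula that works for all allowed parameters, and the coordinate maps of the two interpretations can be chosen so that their composites are these identifications.

For the second theorem fix a closed embedding $\varpi\colon G_\cP(\Phi,-)\to\GL_n$, a root $\alpha_0$, integers $N,l\ge0$, and an integer $m\ge1$ that annihilates the center of the scheme $G_\cP(\Phi,-)$.

\begin{defn}
A tuple $(g_\alpha;\,g_k;\,g^{(k)}_{ij})$ in $G_\cP(\Phi,R)$, where $\alpha\in\Phi$, $1\le k\le l$ and $1\le i,j\le n$, is \emph{standard} if $g_\alpha=x_\alpha(1)$, $g^{(k)}_{ij}=x_{\alpha_0}(\varpi(g_k)_{ij})$, and every element of the group is a product of at most $N$ factors, each a commutator, an $m$-th power or one of the $g_k$.
\end{defn}

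\begin{thm}\label{Bounded}
There is a first order formula $\psi(g_\alpha;\,g_k;\,g^{(k)}_{ij})$ with the following properties.
\begin{enumerate}
\item Standard tuples over good rings satisfy $\psi$. If $R$ is admissible, then a tuple in $G_\cP(\Phi,R)$ satisfies $\psi$ if and only if some automorphism takes it to a standard tuple.
\item If $R$ is admissible and $G_\cP(\Phi,R)$ has a standard tuple, then $R$ and $G_\cP(\Phi,R)$ are regularly bi-interpretable. The group is interpreted without parameters, and the ring with parameters defined by $\psi$.
\item If a tuple satisfies $\psi$ in a group $\cG$, then there are a good ring $R$ and an isomorphism $\cG\to G_\cP(\Phi,R)$ taking it to a standard tuple.
\item If $R$ is as in \textup{(2)} and $\cG\equiv G_\cP(\Phi,R)$, then $\cG\cong G_\cP(\Phi,S)$ for some ring $S\equiv R$.
\end{enumerate}
\end{thm}

Theorems 2.7 and 2.8 of~\cite{BG} are these statements with ``good'' in place of ``admissible''. So there is no difference unless $\Phi=A_3$ or $D_4$. For these two systems we prove less than is stated in~\cite{BG}, and Section~\ref{SecCounter} shows that some restriction on the ring is unavoidable. We do not determine which non-admissible rings still satisfy the conclusions.

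\section{Notation and basic facts about Chevalley groups}

Let $G$ be the \emph{adjoint} Chevalley--Demazure scheme of type $\Phi$, let $T$ be its split maximal torus, and let $E(R)\le G(R)$ be the elementary subgroup. We abbreviate $G_\cP(\Phi,R)$ to $G_\cP(R)$. The group $G(R)$ acts faithfully on its Lie algebra
$$
\g=\ft\oplus\bigoplus_{\gamma\in\Phi}Re_\gamma,\qquad \ft=\Hom(\Z\Phi,R),
$$
and we regard its elements as matrices in this representation. Let $h_\gamma=[e_\gamma,e_{-\gamma}]$ be the coroots. The element $\gamma^\vee(-1)\in T(R)$ is a word in $x_{\pm\gamma}(1)$. For a local ring $A$ we have $G(A)=T(A)E(A)$. In a good ring the non-zero structure constants and the non-zero Cartan integers $\beta(h_\gamma)$, $\beta\ne\pm\gamma$, are invertible. Commutators are $[x,y]=xyx^{-1}y^{-1}$.

Apart from the textbook structure theory~\cite{St,Con}, the proofs of the main theorems use only the following classical results.

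\begin{thm}\label{Classical}\leavevmode
\begin{enumerate}
\item \textup{(\cite{Tad})} For every ring $R$ the elementary subgroup of $G_\cP(R)$ is normal.
\item \textup{(\cite{AS,Vas})} Let $R$ be good. If a subgroup of $G(R)$ is normalized by $E(R)$ and has non-trivial image modulo every maximal ideal, then it contains $E(R)$.
\item \textup{(\cite{St,BT})} Let $k$ and $k'$ be good fields. Then $E(k)$ is simple, and every isomorphism $E(k')\to E(k)$ is composed of a field isomorphism, a diagram automorphism and conjugation by an element of $G(k)$.
\item \textup{(\cite[Theorem 9]{St})} The additivity and commutator relations between root elements are defining relations for $E(\F_2)$.
\end{enumerate}
\end{thm}

For the rest of this section $R$ is good. Let $\theta$ be the highest root. Pairing with its coroot gives a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$ with $\g_{\pm2}=Re_{\pm\theta}$. Let $\Sigma$ and $\Delta$ be the sets of roots of degree $1$ and $0$. The set $\Sigma$ is non-empty, and $\Delta$ is empty only for $A_2$. Fix a root $\alpha_1\in\Sigma$.

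For $\alpha\in\Sigma$ the root $\alpha'=\theta-\alpha$ lies in $\Sigma$, differs from $\alpha$ and has the same length. Hence $h_\alpha+h_{\alpha'}$ is a multiple of $h_\theta$. Define a form $\omega$ on $\g_1$ by $[y,z]=\omega(y,z)e_\theta$. The integer $N_{\alpha\beta}=\omega(e_\alpha,e_\beta)$ is zero for $\beta\ne\alpha'$ and is invertible in $R$ for $\beta=\alpha'$, so $\omega$ is non-degenerate.

The real span of $\Sigma$ contains $\theta$ and is stable under all reflections, so it is the whole space. Therefore for every $\delta\in\Delta$ there is $\alpha\in\Sigma$ with $(\alpha,\delta)\ne0$. Replacing $\alpha$ by $\alpha'$ if necessary, we get $\alpha+\delta\in\Sigma$. It follows that $\Sigma$ generates $\Z\Phi$ and that $\g_0$ acts faithfully on $\g_1$. Moreover, $\ad e_\theta$ maps $\g_{-2}\oplus\g_{-1}$ bijectively onto $Rh_\theta\oplus\g_1$, and $e_\theta\in[\g_1,\g_1]$. Thus
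\begin{equation}\label{faithful}
z\in\g_i,\quad i\le0,\quad [z,\g_1]=0\qquad\Longrightarrow\qquad z=0.
\end{equation}
Since $\theta$ belongs to a basis of $\Z\Phi$, we have $\theta(\ft)=R$. So for every $\eps\in R^*$ the image of $x_\theta(\eps)-1$ is
$$
\fs=Rh_\theta\oplus\g_1\oplus\g_2 .
$$

Let $Q=L\ltimes H$ be the parabolic subgroup with $\Lie L=\g_0$ and $\Lie H=\g_1\oplus\g_2$, and let $H^-$ be the opposite unipotent radical. Multiplication $H^-\times Q\to G$ is an open embedding. The group $Q$ acts on the root subgroup $X_\theta$ through a character. There is an $L$-equivariant isomorphism $H/X_\theta\to\g_1$, $a\mapsto\bar a$, taking $x_\alpha(r)$ to $re_\alpha$, and
\begin{equation}\label{heis}
[a,b]=x_\theta(\omega(\bar a,\bar b))\qquad(a,b\in H(R)).
\end{equation}

Call a vector of $\g$ \emph{normalized} if its $e_\theta$-coordinate is invertible, its $\g_1$-component is zero, and $\alpha_1$ vanishes on its $\ft$-component.

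\begin{lem}\label{Normalize}
If the $e_\theta$-coordinate $w_\theta$ of $w\in\g$ is invertible, then $vw$ is normalized for exactly one $v\in H^-(R)$.
\end{lem}

\begin{proof}
Write $v=x_{-\theta}(r)\prod_{\alpha\in\Sigma}x_{-\alpha}(r_\alpha)$. Applying $v$ adds $\sum\pm r_\alpha w_\theta e_{\alpha'}$ to the $\g_1$-component, and this determines the $r_\alpha$. The factor $x_{-\theta}(r)$ then adds $-rw_\theta h_\theta$ to the $\ft$-component. Since $\alpha_1(h_\theta)=1$, this determines $r$.
\end{proof}

A \emph{frame} is a family $(u;\,a_\alpha\mid\alpha\in\Sigma)$ such that $u=x_\theta(\eps)$ with $\eps\in R^*$, all $a_\alpha$ lie in $H(R)$, and the $\bar a_\alpha$ form a basis of $\g_1$. An example is $(x_\theta(1);\,x_\alpha(1))$.

\begin{lem}\label{Centralizer}
Let $g\in G(R)$, and let $(u;a_\alpha)$ be a frame.
\begin{enumerate}
\item If $gx_\theta(\eps)g^{-1}=x_\theta(\eps')$ with $\eps,\eps'\in R^*$, then $g\in Q(R)$.
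\item $g\in H(R)$ if and only if $[g,u]=1$ and $[g,a_\alpha]\in X_\theta(R)$ for all $\alpha\in\Sigma$.
\item $g\in X_\theta(R)$ if and only if $g$ commutes with $u$ and with all $a_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element $g$ preserves $\fs$, and hence its second derived algebra $Re_\theta$. Over a field the stabilizer of this line is $Q$, by the Bruhat decomposition. So $g$ lies in the open subscheme $H^-Q$ modulo every maximal ideal, which gives $g=vq$ with $v\in H^-(R)$ and $q\in Q(R)$. Then $ve_\theta=e_\theta$, and $v=1$ by Lemma~\ref{Normalize}.

The conditions in (2) and (3) are clearly necessary. If those of (2) hold, then $g\in Q(R)$ by (1), and its Levi component $g_0$ is the identity on $\g_1$, hence on $\g_2$. If $g_0$ is the identity on $\g_{i+1}$ and $z\in\g_i$, $i\le0$, then $[g_0z-z,\g_1]=0$, so $g_0z=z$ by~\eqref{faithful}. Thus $g_0=1$. Now (3) follows from (2) and~\eqref{heis}.
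\end{proof}

Any long root is the highest one for some ordering, so the lemma applies to it as well. In particular, an element of $G(R)$ commuting with all $x_\gamma(1)$ lies in $X_\theta\cap X_{-\theta}=1$. Hence the center of $G_\cP(R)$ is the kernel of the central isogeny $G_\cP(R)\to G(R)$. We identify $PG_\cP(\Phi,R)$ with the image of this map and denote it by $\Gamma(R)$. Thus $E(R)\le\Gamma(R)\le G(R)$.

\section{Isomorphisms of central quotients}\label{SecIso}

\begin{thm}\label{Iso}
Let $S$ be good, let $R$ be admissible, and let $f\colon\Gamma(S)\to\Gamma(R)$ be an isomorphism. For each $s\in S$ there is a unique $r\in R$ with
\begin{equation}\label{sigma}
\bigl(f(x_\theta(s))-1\bigr)\bigl(f(x_{\alpha_1}(1))-1\bigr)=r\,\bigl(f(x_\theta(1))-1\bigr)\bigl(f(x_{\alpha_1}(1))-1\bigr),
\end{equation}
and the map $\sigma\colon s\mapsto r$ is a ring isomorphism $S\to R$.
\end{thm}

\subsection{Passing to a residue field}

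We first check that $f(E(S))=E(R)$, following~\cite{BG}. By Theorem~\ref{Classical}(2) and~\eqref{heis}, the group $E(S)$ is perfect and is normally generated by the elements $x_\gamma(1)$. So the ideal $I$ generated by the entries of all $g-1$, $g\in f(E(S))$, is finitely generated and satisfies $I=I^2$. Thus $I=eR$ for an idempotent $e$. The element $x_\theta(1-e)$ centralizes $f(E(S))$, whose centralizer in $\Gamma(R)$ is trivial. Hence $I=R$, and Theorem~\ref{Classical}(1),(2) gives $f(E(S))\supseteq E(R)$. The same argument applies to $f^{-1}$.

Let $A$ be the localization of $R$ at a maximal ideal, let $\m$ be the maximal ideal of $A$, and let $k=A/\m$. By Theorem~\ref{Classical}(2), the kernel of the surjection $E(S)\to E(k)$ lies in the kernel of some reduction $E(S)\to E(k')$ to a residue field. The two kernels coincide because $E(k)$ is simple. Now apply Theorem~\ref{Classical}(3), noting that $G(A)\to G(k)$ is onto. After composing $f$ with a conjugation in $G(A)$ and a diagram automorphism, we get a homomorphism $\rho\colon E(S)\to G(A)$ with
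\begin{equation}\label{residue}
\rho(x_\gamma(s))\equiv x_\gamma(\tau(s))\pmod\m\qquad(\gamma\in\Phi,\ s\in S),
\end{equation}
where $\tau\colon S\to k$ is a surjective ring homomorphism. Put
$$
u=\rho(x_\theta(1)),\qquad a_\alpha=\rho(x_\alpha(1))\quad(\alpha\in\Sigma),\qquad w=(u-1)(a_{\alpha_1}-1)(a_{\alpha_1'}-1)e_{-\theta}.
$$
Modulo $\m$ the vector $w$ equals $\pm\theta(h_{\alpha_1})e_\theta$, which is normalized. Since $H^-$ fixes $e_{-\theta}$, conjugating $\rho$ by $v\in H^-(A)$ replaces $w$ by $vw$. By Lemma~\ref{Normalize} \emph{we may assume that $w$ is normalized}. The required $v$ is trivial modulo $\m$ by uniqueness, so~\eqref{residue} still holds.

Let $J\subseteq\m$ be the smallest ideal modulo which $u\in X_\theta$ and all $a_\alpha\in H$. It is finitely generated. Our aim is to show that $J=0$; by~\eqref{residue} this means that $(u;a_\alpha)$ is a frame.

\subsection{The linear equations}

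In this subsection $A$ may be replaced by any non-zero quotient, since all the assumptions just made pass to quotients. If $K\subseteq\m$ is an ideal with $\m K=0$, then the kernel of $G(A)\to G(A/K)$ is the additive group $K\g$. We write its elements as $1+z$, $z\in K\g$. Conjugation acts on this kernel through the adjoint action of $G(k)$.

\begin{lem}\label{Tangent}
Let $K$ be as above, and let $gx_\theta(\eps)g^{-1}=(1+z)x_\theta(\eps')$ with $g\in G(A)$, $z\in K\g$ and $\eps,\eps'\in A^*$. Then $z\in K\fs$.
\end{lem}

\begin{proof}
By Lemma~\ref{Centralizer}(1), $g\in Q$ modulo $K$. As $Q$ is smooth, $g=(1+d)q$ with $d\in K\g$ and $q\in Q(A)$. If $qx_\theta(\eps)q^{-1}=x_\theta(\eps'')$, then $z=(1-x_\theta(\eps''))d+(\eps''-\eps')e_\theta$.
\end{proof}

\begin{lem}\label{Linear}
Suppose that $\m J=0$. Write $u=(1+c)u^0$ with $c\in J\g$ and $u^0\in X_\theta(A)$, and let $c=t+\sum c_\gamma e_\gamma$ with $t\in J\ft$.
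\begin{enumerate}
\item We have $c\in\g_{\ge0}$, and
\begin{align}
s\,\delta(t)+s^2c_{-\delta}=0&\qquad\text{for all }\delta\in\Delta,\ s\in k,\label{quadratic}\\
t\in Jh_\alpha+Jh_\theta&\qquad\text{for all }\alpha\in\Sigma.\label{plane}
\end{align}
\item If $\Phi=A_2$, or if $\delta(t)=0$ for at least one $\delta\in\Delta$, then $J=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two kinds of relations. First, by Lemma~\ref{Tangent}, for $g\in G(A)$ we have
\begin{equation}\label{relA}
gug^{-1}=u^{\pm1}\quad\Longrightarrow\quad gc\equiv\pm c\pmod{J\fs}.
\end{equation}
Second, write $a_\alpha=(1+b_\alpha)a_\alpha^0$ with $b_\alpha\in J\g$ and $a^0_\alpha\in H(A)$. We expand the relation $u^{N_{\alpha\beta}}=[a_\alpha,a_\beta]$ by the identity
$$
[(1+b)x,(1+b')y]=\bigl(1+(x-[x,y])b'-(xyx^{-1}-1)b\bigr)[x,y].
$$
For all $\alpha,\beta\in\Sigma$ this gives
\begin{equation}\label{relB}
(N_{\alpha\beta}+\cdots)\,c\equiv(\ad e_\alpha+\cdots)\,b_\beta-(\ad e_\beta+\cdots)\,b_\alpha\pmod{\g_2},
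\end{equation}
where the dots denote operators that raise the degree by at least $2$. Below, $z^{(i)}$ is the component of degree $i$ of a vector $z$.

(1) Take $\beta=\alpha'$ in~\eqref{relB}. Degree $-2$ gives $c^{(-2)}=0$, and degree $-1$ gives
\begin{equation}\label{minusone}
N_{\alpha\alpha'}c^{(-1)}=[e_\alpha,b_{\alpha'}^{(-2)}]-[e_{\alpha'},b_\alpha^{(-2)}]\in Je_{-\alpha'}\oplus Je_{-\alpha}.
\end{equation}
If $k$ has characteristic $2$, then $\Phi$ is simply laced of rank $\ge3$. Then $\Sigma$ contains two different pairs $\{\alpha,\alpha'\}$, so $c^{(-1)}=0$. In other characteristics $c^{(-1)}=0$ follows from~\eqref{relA} for $g=\rho(\theta^\vee(-1))$, which commutes with $u$ and acts on $J\g_i$ as $(-1)^i$. Now~\eqref{minusone} shows that all $b_\alpha^{(-2)}$ vanish, and degree $0$ of~\eqref{relB} reads
$$
N_{\alpha\alpha'}c^{(0)}=[e_\alpha,b_{\alpha'}^{(-1)}]-[e_{\alpha'},b_\alpha^{(-1)}].
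$$
Hence $t\in Jh_\alpha+Jh_{\alpha'}$, which gives~\eqref{plane}. Equation~\eqref{quadratic} is the $e_\delta$-coordinate of~\eqref{relA} for $g=\rho(x_\delta(\tilde s))$, where $\tau(\tilde s)=s$.

(2) We claim that $t\in Jh_\theta$. If $\delta(t)=0$, apply~\eqref{plane} to a root $\alpha$ not orthogonal to $\delta$. If $\Phi=A_2$, apply~\eqref{relA} to $\rho(\alpha_1^\vee(-1))$, which inverts $u$ and fixes $t$, and use $1/2\in A$.

By~\eqref{quadratic} all $c_\delta$, $\delta\in\Delta$, now vanish, so $c\in J\fs$. Choose $d\in J\g_{<0}$ with $c\equiv(x_\theta(1)-1)d$ modulo $\g_2$, and conjugate $\rho$ by $v=1+d\in H^-(A)$. After this $u\in X_\theta(A)$, and $a_\alpha\in Q(A)$ by Lemma~\ref{Centralizer}(1). So we may take $c=0$ and let $1+b_\alpha$ be the Levi component of $a_\alpha$, with $b_\alpha\in J\g_0$. Let us show that $b_\alpha=0$.

Suppose that $2\ne0$ in $k$. The element $\rho(\theta^\vee(-1))$ commutes with $u$, so it lies in $Q(A)$. It inverts $a_\alpha$ and acts trivially on $J\g_0$. Projecting to $L(A)$, we get $b_\alpha=-b_\alpha$, so $b_\alpha=0$.

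Suppose that $2=0$ in $k$, and let all roots have square length $2$. Write $b_\alpha=t'+\sum_{\delta\in\Delta}y_\delta e_\delta$. Degree $1$ of~\eqref{relB} says that $[e_\beta,b_\alpha]=[e_\alpha,b_\beta]$ for all $\beta\in\Sigma$. The right side involves only vectors $e_\gamma$ with $(\gamma,\alpha)>0$. Hence $\beta(t')=0$ whenever $(\beta,\alpha)\le0$. This covers at least one of $\beta,\beta'$, because $(\beta+\beta',\alpha)=1$. Also $\theta(t')=0$, because $a_\alpha$ commutes with $u$. So $t'$ vanishes on $\Sigma$, and $t'=0$. Next, if $y_\delta\ne0$, then every $\gamma\in\Sigma$ with $(\gamma,\delta)=1$ has $(\gamma,\alpha)>0$; take $\beta=\gamma-\delta$. Such roots exist and come in pairs $\gamma$, $\gamma^*=\theta+\delta-\gamma$, and
$$
(\gamma,\alpha)+(\gamma^*,\alpha)=1+(\delta,\alpha).
$$
This forces $(\delta,\alpha)=1$. But then we can take $\gamma=\alpha$ and get $(\gamma^*,\alpha)=0$, a contradiction.

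So conjugation by $v$ turns the original family into a frame. For a frame, the operator in the definition of $w$ raises degrees by at least $4$. Hence $vw\in Ae_\theta$. Both $w$ and $vw$ are normalized, so $v=1$ by Lemma~\ref{Normalize}, and $J=0$.
\end{proof}

\subsection{Lifting to the local ring}

We return to the localization $A$ of $R$.

\begin{prop}\label{Frame}
We have $J=0$. Consequently the family $(f(x_\theta(1));\,f(x_\alpha(1)))$ is conjugate in $G(A)$ to a frame.
\end{prop}

\begin{proof}
Diagram automorphisms preserve frames, so it is enough to prove the first claim. Apply Lemma~\ref{Linear} over $A/\m J$. Whenever its part (2) applies, we get $J=\m J$, and $J=0$ by Nakayama's lemma. This settles $A_2$. It settles the case $k\ne\F_2$, since then~\eqref{quadratic} gives $\delta(t)=0$. If $k=\F_2$ and $\Phi\ne A_3,D_4$, then $\theta$ lies in a subsystem $A_4$, say $\theta=\epsilon_1-\epsilon_5$. The root $\delta=\epsilon_3-\epsilon_4$ is orthogonal to $\theta$ and to $\alpha=\epsilon_1-\epsilon_2$, so $\delta(t)=0$ by~\eqref{plane}.

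There remain $A_3$ and $D_4$ with $k=\F_2$; this is the only place where admissibility is used. Suppose that $J\ne0$ and fix $\delta\in\Delta$. Factoring out $\delta(t)$ and applying Lemma~\ref{Linear}(2), we see that $\delta(t)$ generates $J/\m J$.

Let $s\in\ker\tau$, let $g=\rho(x_\delta(s))$, and let $\fa\subseteq\m$ be generated by the entries of $g-1$. Modulo $\m\fa$, conjugation acts on $g$ through $G(k)$. So by~\eqref{residue} $g$ commutes modulo $\m\fa$ with all $x_\gamma(1)$, $(\gamma,\delta)>0$. Lemma~\ref{Centralizer}(3) for the root $\delta$ gives $g\equiv x_\delta(a)$ modulo $\m\fa$, and $\fa=aA$ by Nakayama's lemma.

Write $u=u'u^0$ with $u'\equiv1$ modulo $J$ and $u^0\in X_\theta(A)$. Modulo $\m aJ$ the commutator $[g,u']$ equals $1+z$ with $z=a[e_\delta,c]$, and it commutes with $u'$. Since $g$ commutes with $u$, we get $gu^0g^{-1}=(1-z)u^0$ modulo $\m aJ$. By Lemma~\ref{Tangent} the $e_\delta$-coordinate $-a\delta(t)$ of $z$ is zero in $aJ/\m aJ$. Hence $aJ=\m aJ$, and so $aJ=0$.

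Let $\fb\subseteq\m$ be the annihilator of $J$. We have shown that modulo $\fb$ the map $\rho$ kills $x_\delta(s)$ for $s\in\ker\tau$, and therefore kills all the conjugate elements $x_\gamma(s)$. By Theorem~\ref{Classical}(4), the image of $E(R)=f(E(S))$ in $G(A/\fb)$ has order at most $|E(\F_2)|$. It maps onto $E(\F_2)$, so it does so injectively. Looking at the elements $x_\theta(r)$, $r\in R$, we conclude that $\fb=\m$. Then any non-zero element of $J$ generates a two-element ideal with zero square, contrary to admissibility.
\end{proof}

\subsection{Proof of Theorem~\ref{Iso}}

Fix a localization $A$ as above, and conjugate $f$ in $G(A)$ so that the elements $u=f(x_\theta(1))$ and $a_\alpha=f(x_\alpha(1))$ form a frame. Using $T(A)$ we can also arrange that $u=x_\theta(1)$. By Lemma~\ref{Centralizer}(3), $f(x_\theta(s))=x_\theta(\sigma_A(s))$ for an additive map $\sigma_A\colon S\to A$ with $\sigma_A(1)=1$. By Lemma~\ref{Centralizer}(2), $f(x_\alpha(s))\in H(A)$ for $\alpha\in\Sigma$. Let $y_\alpha(s)\in\g_1$ be its class. By~\eqref{heis},
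$$
\omega(y_\alpha(s),y_\beta(s'))=N_{\alpha\beta}\,\sigma_A(ss').
$$
Taking $s'=1$ shows that $y_\alpha(s)-\sigma_A(s)y_\alpha(1)$ is orthogonal to a basis, and so is zero. Taking $\beta=\alpha'$ now shows that $\sigma_A$ is multiplicative.

The image of $a_{\alpha_1}-1$ lies in $\g_{\ge-1}$, where $x_\theta(r)-1$ acts as $r\ad e_\theta$. So~\eqref{sigma} holds over $A$ with $r=\sigma_A(s)$; this equation is unaffected by conjugation. The matrix multiplying $r$ in~\eqref{sigma} is non-zero modulo every maximal ideal of $R$, by the computation of $w$. Hence some $R$-linear form takes the value $1$ on it. Let $\sigma(s)$ be the value of this form on the left side. Then $\sigma(s)$ maps to $\sigma_A(s)$ in every $A$. So $\sigma(s)$ is the unique solution of~\eqref{sigma}, and $\sigma$ is a ring homomorphism. If $\sigma(s)=0$, then $f(x_\theta(s))$ is trivial over every $A$, and $s=0$.

Finally, let $r\in R$. We can cover $\operatorname{Spec}R$ by principal open sets, over each of which $f(x_\theta(1))=gx_\theta(1)g^{-1}$ for some point $g$ of $G$. The scheme $G$ acts on $G_\cP$ by conjugation, and by Lemma~\ref{Centralizer}(1) the point $gx_\theta(r)g^{-1}$ of $G_\cP$ does not depend on the choice of $g$. So these points glue to an element of $G_\cP(R)$. Its image in $\Gamma(R)$ commutes with $f(x_\theta(1))$ and all $f(x_\alpha(1))$, $\alpha\in\Sigma$, because it does so over every $A$. By Lemma~\ref{Centralizer}(3) over $S$, this image is $f(x_\theta(s))$ for some $s$, and then $\sigma(s)=r$. \qed

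\section{Proof of Theorem~\ref{Main}}

The plan is to define the ring $R$ and the projection $G_\cP(R)\to\Gamma(R)$ inside $\Gamma(R)$, and then to let $\ph$ say that these definitions work. We call an object \emph{uniformly definable} if one formula with parameters $x_\gamma(1)$ defines it in $\Gamma(R)$ for all good rings $R$.

\begin{lem}\label{Ring}
The set $X_\theta(R)$, the ring structure carried to it by $r\mapsto x_\theta(r)$, and the maps $x_\theta(r)\mapsto x_\gamma(r)$, $\gamma\in\Phi$, are uniformly definable.
\end{lem}

\begin{proof}
Lemma~\ref{Centralizer} defines $X_\theta$ and $H$. For $\alpha\in\Sigma$ the coset $x_\alpha(r)X_\theta$ is definable from $x_\theta(r)$: by~\eqref{heis} it consists of all $a\in H$ such that $[a,x_\beta(1)]=x_\theta(r)^{N_{\alpha\beta}}$ for every $\beta\in\Sigma$. Addition is the group law. The element $x_\theta(rs)$ is the only $z\in X_\theta$ with $z^{N_{\alpha\alpha'}}=[a,b]$, where $a\in x_\alpha(r)X_\theta$ and $b\in x_{\alpha'}(s)X_\theta$.

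If $\beta$ and $\gamma$ have the same length, then a fixed word in the parameters conjugates $x_\beta(r)$ to $x_\gamma(\pm r)$. This handles long roots. If there are short roots, then $1/2\in R$, and since they span the space, some short root $\alpha$ lies in $\Sigma$. Then $x_\alpha(r)$ is the only element of $x_\alpha(r)X_\theta$ inverted by $\theta^\vee(-1)$.
\end{proof}

Using $\varpi$, we view $G_\cP(R)$ as a definable set of $n\times n$ matrices with entries in $X_\theta(R)$.

\begin{lem}\label{Projection}
The projection $\pi\colon G_\cP(R)\to\Gamma(R)$ is uniformly definable.
\end{lem}

\begin{proof}
Apply Theorem~\ref{Classical}(1) to the coordinate ring $\Z[G_\cP]$ and the generic element $\mathbf g\in G_\cP(\Z[G_\cP])$. For each $\gamma\in\Phi$ we get a finite product
$$
\mathbf g\,x_\gamma(1)\,\mathbf g^{-1}=\prod\nolimits_i x_{\beta_{\gamma,i}}(p_{\gamma,i}),
$$
where the $p_{\gamma,i}$ are integer polynomials in the matrix entries. Specialize $\mathbf g$ to $M\in G_\cP(R)$. Since the parameters have trivial centralizer, $\pi(M)$ is the only $g\in\Gamma(R)$ with $gx_\gamma(1)g^{-1}=\prod_ix_{\beta_{\gamma,i}}(p_{\gamma,i}(M))$ for all $\gamma$. By Lemma~\ref{Ring} this is a first order condition.
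\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
In the formulas of the two lemmas, replace the parameters by a tuple of variables $q=(q_\gamma)$. Let $\ph(q)$ say the following.
\begin{itemize}
\item The formulas of Lemma~\ref{Ring} define a good ring $S_q$ on a subset of the group.
\item The formula of Lemma~\ref{Projection} defines a homomorphism $\pi_q$ from $G_\cP(S_q)$ onto the group, and its kernel is the center of $G_\cP(S_q)$.
\item $\pi_q(x_\gamma(1))=q_\gamma$ for all $\gamma\in\Phi$, and $\pi_q(x_\theta(s))=s$ for all $s\in S_q$.
\end{itemize}
Item (3) holds by construction. The first claim of (1) holds by the two lemmas, and automorphisms preserve $\ph$. Note that Section~\ref{SecIso} has not been used so far.

Let $R$ be admissible, and let $q$ satisfy $\ph$ in $\Gamma(R)$. Then $\pi_q$ induces an isomorphism $\Gamma(S_q)\to\Gamma(R)$, and Theorem~\ref{Iso} gives a ring isomorphism $\sigma_q\colon S_q\to R$. Applying $\sigma_q^{-1}$ to matrix entries, we obtain a map $\mu_q=\pi_q\circ\sigma_q^{-1}\colon G_\cP(R)\to\Gamma(R)$. It induces an automorphism of $\Gamma(R)$ taking $x_\gamma(1)$ to $q_\gamma$. This proves (1).

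For (2), interpret $\Gamma(R)$ in $R$ as matrices modulo the center, and interpret $R$ in $\Gamma(R)$ as $S_q$. The map $\pi_q$ is defined in the group by one formula with parameters $q$. By~\eqref{sigma}, the relation $\sigma_q(s)=r$ is
\begin{equation}\label{ringside}
(s-1)(q_{\alpha_1}-1)=r(q_\theta-1)(q_{\alpha_1}-1).
\end{equation}
This is a fixed system of polynomial equations in $r$ and in matrices representing $s$ and $q$. So $\sigma_q$ is defined in the ring by one formula for all $q$. Take $\mu_q$ and $\sigma_q$ as the coordinate maps. One composite is $\pi_q$. For the other, the $\mu_q$-preimages of $q$ represent the tuple $(x_\gamma(1))$, and the composite takes representatives of $x_\theta(r)$ to $r$. This is the map that~\eqref{ringside} defines for that tuple.

For (4), the center is definable, so the centers are elementarily equivalent and $\cG/Z(\cG)\equiv\Gamma(R)$. Choose $q$ satisfying $\ph$ in $\cG/Z(\cG)$; then $\cG/Z(\cG)\cong\Gamma(S_q)$. If a sentence $\eta$ holds in $R$, then the sentence ``$S_p\models\eta$ for all $p$ satisfying $\ph$'' holds in $\Gamma(R)$, and hence in $\cG/Z(\cG)$. So $S_q\equiv R$.
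\end{proof}

\section{Proof of Theorem~\ref{Bounded}}

As in~\cite{BG}, the point is that commutators and $m$-th powers in $G_\cP(R)$ depend only on the classes of their arguments modulo the center.

Consider a tuple $(g_\alpha;g_k;g^{(k)}_{ij})$ in a group $\cG$ with center $Z$. The formula $\psi$ first says that $q=(g_\alpha Z)$ satisfies $\ph$ in $\cG/Z$, and that there are matrices $M_k\in G_\cP(S_q)$ with $\pi_q(x_{\alpha_0}((M_k)_{ij}))=g^{(k)}_{ij}Z$. These matrices are unique.

Up to renaming variables, there are finitely many words $W(\bar y;z_1,\dots,z_l)$ that are products of at most $N$ factors of the forms $[y,y']$, $y^m$ and $z_k$. Say that $M\in G_\cP(S_q)$ \emph{corresponds} to $g\in\cG$ if
$$
M=W(\bar B;M_1,\dots,M_l),\qquad g=W(\bar b;g_1,\dots,g_l)
$$
for one of these words and some tuples $\bar B$, $\bar b$ with $\pi_q(B_i)=b_iZ$. The rest of $\psi$ says that this correspondence is an isomorphism $\tilde\pi\colon G_\cP(S_q)\to\cG$, that it lifts $\pi_q$, and that it takes a standard tuple to the given one. All of this is first order.

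For a standard tuple over a good ring, the correspondence is the identity map of $G_\cP(R)$, so $\psi$ holds. Item (3) holds by construction. If $\cG=G_\cP(R)$ with $R$ admissible, then the automorphism $\tilde\pi\circ\sigma_q^{-1}$ takes a standard tuple to the given one, which proves (1). Items (2) and (4) follow exactly as in the previous section, with $\tilde\pi$ in place of $\pi_q$ and with the same equation~\eqref{ringside}. \qed

\section{A counterexample for $A_3$ and $D_4$}\label{SecCounter}

Let $\Phi=A_3$ or $D_4$, so that every ring is good, and write $\F_2[\eps]$ for the dual numbers. The example comes from a section of $G(\Z/4)\to G(\F_2)$. We claim no novelty for this section, which is read off from the Weyl group of $E_8$. Such splittings were studied systematically by Vasiu~\cite{Vasiu}.

\begin{prop}\label{Exotic}
For every lattice $\cP$ we have $PG_\cP(\Phi,\Z/4)\cong PG_\cP(\Phi,\F_2[\eps])$.
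\end{prop}

\begin{proof}
Both groups are extensions of $G_\cP(\F_2)=G(\F_2)=E(\F_2)$ by the same module, namely the image of $\Lie G_\cP$ in $\g$ over $\F_2$. The extension for $\F_2[\eps]$ splits. So it suffices to find a homomorphic section of $G(\Z/4)\to G(\F_2)$. Its image is perfect, and therefore lies in $E(\Z/4)\le\Gamma(\Z/4)$.

Let $\Lambda$ be the $E_8$ lattice with the quadratic form $(x,x)/2$, and let $W$ be its Weyl group. The quadratic space $\Lambda/2\Lambda$ is hyperbolic, and $W\to\mathrm O(\Lambda/2\Lambda)$ is surjective with kernel $\{\pm1\}$; see \cite[Ch.~VI, \S4, Exercise~1]{Bou}. Lift a hyperbolic basis to a hyperbolic basis of $\Lambda/4\Lambda$.

For $D_4$, the preimage of $\SO_8(\F_2)=G(\F_2)$ in $W$ maps to $\SO_8(\Z/4)$. The element $-1$ becomes trivial in the adjoint group, so we get a section.

For $A_3$, write $\Lambda/2\Lambda=V\oplus V^*$ with totally singular summands, and let $W_0\le W$ be the preimage of $\GL(V)=G(\F_2)$. An element of $W_0$ acts on $\Lambda/4\Lambda$ by a block matrix
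$$
\begin{pmatrix}M&2*\\2*&*\end{pmatrix}.
$$
Since $4=0$, taking the block $M$ is a homomorphism $W_0\to\GL_4(\Z/4)$. It sends $-1$ to $-1$, so it induces a section $\GL(V)\to\PGL_4(\Z/4)$.
\end{proof}

Thus the isomorphism theorem \cite[Theorem~3.3]{BG} fails for these two systems.

\begin{cor}
For $\Phi=A_3,D_4$, no formula satisfies item \textup{(1)} of Theorem~\ref{Main} for all good rings.
\end{cor}

\begin{proof}
Such a formula would hold for the tuple $(x_\alpha(1))$ in $\Gamma(\F_2[\eps])$, and hence for its image in $\Gamma(\Z/4)$. This image consists of involutions. So no automorphism takes it to the elements $x_\alpha(1)\in\Gamma(\Z/4)$, which have order $4$.
\end{proof}

\begin{cor}
Let $R=(\Z/4)^\N\times\F_2[\eps]^\N$. Some group elementarily equivalent to $G(R)$ is not isomorphic to $G(S)$ for any $S\equiv R$.
\end{cor}

\begin{proof}
Put $F=G(\Z/4)$. By Proposition~\ref{Exotic}, $G(R)\cong F^\N$. Let $\cG\le F^\N$ consist of the eventually constant sequences. Since $F$ is finite, the same formulas interpret $F^\N$ in the Boolean algebra of all subsets of $\N$, and $\cG$ in the algebra of finite and cofinite subsets. Infinite atomic Boolean algebras are elementarily equivalent, so $\cG\equiv G(R)$.

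If $S\equiv R$, then the largest idempotent of $S$ killed by $2$ splits $S$ into two infinite factors. So $G(S)$ is a direct product of two infinite groups. Let us show that $\cG$ is not. The group $F$ has trivial center. It is directly indecomposable: of two complementary factors, one maps trivially to the simple group $G(\F_2)$, so it is abelian and hence central. Therefore, if $\cG=B\times C$, then at each coordinate one of $B$, $C$ has trivial projection. Write a non-trivial constant sequence as $bc$ with $b\in B$, $c\in C$. The coordinates at which $B$ is non-trivial form the support of $b$, which is finite or cofinite. So $B$ or $C$ is finite.
\end{proof}

For this ring and the adjoint lattice, item (4) of Theorem~\ref{Main} is therefore false. So is item (2) with the matrix interpretation of the group, since it would imply (4).

\end{document}
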